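# Fluctuation-dissipation theorem, orthogonality exponent and dissipative tunneling to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest-order suppression of tunneling by Ohmic friction is known to follow from the fluctuation-dissipation theorem. We treat the problem to all orders, for a two-level system coupled to an arbitrary ferromagnetic network of harmonic oscillators, quartic oscillators and two-level units with at most Ohmic friction. If the medium has Anderson orthogonality exponent $K<1$, the renormalized splitting is proved to lie between two constant multiples of $\epsilon(\epsilon/\Lambda)^{K/(1-K)}$. If $K>1$, the particle is localized for small $\epsilon$. The fluctuation-dissipation theorem places $K$ between the dimensionless friction coefficients measured in the well and on the barrier. When these agree, the Caldeira-Leggett formula holds at every coupling below the transition. An example shows that a single friction coefficient does not suffice in general.

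## 1. Fluctuation-dissipation theorem beyond linear response

Friction slows the tunneling of a particle between two wells at $q=\pm q_0$. For a bath of harmonic oscillators with Ohmic resistance $\eta$ and cut-off $\Lambda$ [1][2], the bare splitting $\epsilon$ is reduced to

$$\epsilon_1\sim\epsilon\,(\epsilon/\Lambda)^{\bar\eta/(1-\bar\eta)},\qquad \bar\eta=2\eta q_0^2/\pi\qquad(\hbar=1).\tag{1}$$

This formula has been obtained by scaling arguments [3], by self-consistent and variational approximations [2][4], and from the Bethe ansatz after bosonization [5]. Fujikawa [6] showed that its term linear in $\bar\eta$ needs no oscillators, since it follows from the fluctuation-dissipation theorem [7] and dispersion relations. His passage to (1) uses a self-consistency ansatz and is claimed only for $\bar\eta\ll1$. He also left open the precise relation to Anderson's orthogonality theorem [8], which Kondo had invoked for hopping in metals [9].

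Rigorous work on the Ohmic problem treats oscillator baths by way of the inverse-square Ising chain [10]. It establishes the localization transition [11][12] and, most recently, the size of the jump at the transition [13]. We know of no proof of matching upper and lower bounds of the form (1) on the whole range $\bar\eta<1$, even for oscillators.

We give such a proof here, for media which may be strongly anharmonic, interacting and strongly coupled. The exponent which enters is Anderson's. The fluctuation-dissipation theorem bounds this exponent, and it also controls all the higher orders.

As in the treatment of coherence in [6], we keep the lowest two levels, $q=q_0\sigma_z$, and work at zero temperature:

$$H=-\tfrac{\epsilon}{2}\sigma_x+H_Q-\sigma_zX,\qquad X=q_0Q.\tag{2}$$

A parity operation of the medium preserves $H_Q$ and reverses $Q$. With the particle clamped at $q=hq_0$, the medium has the Hamiltonian $H(h)=H_Q-hX$, with ground state $\Omega_h$ and energy $E_h$.

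We first take the medium finite. The ground states of $H(h)$ and $H$ are assumed unique and gapped. We also assume that $\langle\Omega_1|\Omega_{-1}\rangle\ne0$ and that $|{+}\rangle\otimes\Omega_1$ overlaps the ground state $|0\rangle$ of $H$. No estimate below depends on the sizes of these gaps and overlaps.

The renormalized splitting is defined by

$$C(t)=\langle0|\sigma_ze^{-t(H-E)}\sigma_z|0\rangle,\qquad \frac1{\epsilon_1}=\int_0^\infty C(t)\,dt ,\tag{3}$$

where $E$ is the energy of $|0\rangle$. Thus $2/\epsilon_1$ is the static susceptibility, and $\epsilon_1=\epsilon$ without the medium.

Let $R_h(\omega)$ be the resistance to small oscillations about $q=hq_0$. The fluctuation-dissipation theorem gives the connected imaginary-time correlation of $X$ in $\Omega_h$:

$$G_h(t)=\frac{q_0^2}{\pi}\int_0^\infty\omega R_h(\omega)e^{-\omega|t|}d\omega .\tag{4}$$

Orthogonality is measured by the decreasing function

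$$w(\ell)=\langle\Omega_1|e^{-\ell(H(-1)-E_1)}|\Omega_1\rangle ,\tag{5}$$

which tends to $|\langle\Omega_1|\Omega_{-1}\rangle|^2$. We say that an infinite medium has orthogonality exponent $K$ if $w(\ell)$ lies between constant multiples of $(1+\Lambda\ell)^{-2K}$.

For a piecewise constant trajectory $|h(t)|\le1$, equal to $1$ at large $|t|$, put

$$Z[h]=\langle\Omega_1|\,{\rm T}e^{-\int(H(h(t))-E_1)dt}|\Omega_1\rangle,\qquad G(t,t';h)=\frac{\delta^2\ln Z}{\delta h(t)\,\delta h(t')}.$$

We shall use two conditions.

**(I)** For all such trajectories, $Z[h]>0$ and $|G(t,t';h)|\le A/(t-t')^2$.

**(II)** For some $\mu>0$ and all $\ell\le\ell'$, $\ \ell^2w(\ell)\le B(\ell/\ell')^{\mu}\,\ell'^2w(\ell')$.

Condition (I) says that the force fluctuations are at most Ohmic, and $A$ need not be small. Condition (II) holds whenever $K<1$. We may decrease $\mu$ so that $\mu\le1/2$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds whose constants depend only on those in the hypotheses, and never on $\epsilon$ or the size of the medium. By (II), the equation

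$$\epsilon_*=\epsilon\sqrt{w(1/\epsilon_*)}\tag{6}$$

has a positive solution, and all solutions are comparable. We fix one and write $\ell_*=1/\epsilon_*$.

An infinite medium is understood as a limit of finite ones, obeying (I) with a common $A$, in which $C$, $G_h$ and $w$ converge. The monotone functions $w$ then converge uniformly on bounded intervals. Our final bounds use (II) only up to a fixed multiple of $\ell_*$, so it is enough that (II) hold in the limit.

**Ferromagnetic media**

We now derive (I) from (4) for the media

$$H_Q=\sum_iH_i-\sum_{i<j}J_{ij}\phi_i\phi_j,\qquad Q=\sum_ig_i\phi_i,\qquad J_{ij},\,g_i\ge0 .\tag{7}$$

Each unit is one of the following:

- a two-level system, with $\phi_i=\tau_i^z$, $H_i=-\Delta_i\tau^x_i$ and $\Delta_i>0$;
- an oscillator with potential $a_i\phi_i^2+b_i\phi_i^4$ and $b_i\ge0$, the total potential being confining.

The graph and the sizes of the couplings are arbitrary. The Caldeira-Leggett bath is a special case. Our assumptions on ground states follow here from the Perron-Frobenius theorem.

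The Trotter formula turns (7), and also (2), into a classical system with ferromagnetic pair couplings. Its continuous variables are limits of ferromagnetic blocks of Ising spins [14]. Three known inequalities therefore apply.

- *Griffiths* [15]. In non-negative fields, correlations are non-negative and increase with every coupling and field.
- *Fortuin-Kasteleyn-Ginibre (FKG)* [15]. Increasing functions of the spins are positively correlated.
- *Ding-Song-Sun* [16]. In fields $h_i$ of arbitrary signs, the connected correlation satisfies

$$\langle\phi_i;\phi_j\rangle_h\le\langle\phi_i\phi_j\rangle_{0}.\tag{8}$$

We also need $\langle\phi_i;\phi_j\rangle_h\ge\langle\phi_i;\phi_j\rangle_{h'}$ when $|h_i|\le h_i'$. This follows by the method of Lebowitz and of Ellis and Monroe [17]. Take Ising copies 1, 2 in the field $h'$ and copies 3, 4 in the field $h$. At each site let $\xi^1,\dots,\xi^4$ be the components of the four spins along the orthonormal vectors

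$$\tfrac12(1,1,1,1),\quad\tfrac12(1,1,-1,-1),\quad\tfrac12(1,-1,1,-1),\quad\tfrac12(-1,1,1,-1).$$

The couplings remain ferromagnetic in $\xi$, and the field term is $(h'+h)\xi^1+(h'-h)\xi^2$. In eight of the sixteen single-site states, one component is $\pm2$ and the others vanish. In the other eight, all components are $\pm1$ with product $+1$. Hence all single-site moments are non-negative. Expanding the Boltzmann weight gives

$$\langle\phi_i;\phi_j\rangle_h-\langle\phi_i;\phi_j\rangle_{h'}=\langle\xi_i^3\xi_j^4+\xi_i^4\xi_j^3\rangle\ge0 .$$

A trajectory acts on the medium as an external field. We thus obtain, for every trajectory,

$$0\le G_1(t-t')\le G(t,t';h)\le G_0(t-t').\tag{9}$$

Two equilibrium friction coefficients therefore control the nonlinear response. In particular, (I) holds with $A=q_0^2\sup R_0/\pi$. By Griffiths' inequality the same $A$ serves for all finite pieces of an infinite medium.

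Since $(H(-1)-E_1)\Omega_1=2X\Omega_1$, differentiation of (5) gives $(\ln w)''(\ell)=4G(0,\ell;h)$, where $h=-1$ on $[0,\ell]$ and $h=1$ elsewhere. Also $(\ln w)'\to0$ at infinity. Integrating (9) and using (4), we find

$$\frac{4q_0^2}{\pi}\int_0^\infty R_1e^{-\omega\ell}d\omega\ \le\ -\frac{d\ln w}{d\ell}\ \le\ \frac{4q_0^2}{\pi}\int_0^\infty R_0e^{-\omega\ell}d\omega .\tag{10}$$

In the next section we show that (I) and (II) alone determine $1-C(t)$ up to constants for $t\le\ell_*$. For the media (7) we then show that $\epsilon_1\asymp\epsilon_*$.

## 2. Dissipative tunneling to all orders

Expand $e^{-2TH}$ in powers of $y=\epsilon/2$ in the state $|{+}\rangle\otimes\Omega_1$. This gives a probability measure on paths $\sigma(t)=\pm1$ equal to $+1$ outside $[-T,T]$. A path with kinks at $t_1<\dots<t_{2n}$ has weight $Z[\sigma]\prod y\,dt_i$. As $T\to\infty$, its two-point function far from the ends tends to $C(t)$. We shall also allow a time-dependent amplitude $y(t)\ge0$, in which case $y$ denotes its maximum.

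Let $\sigma^U$ be the path $\sigma$ reversed on a bounded set $U$, and let $\Delta(U|\sigma)=\ln Z[\sigma]-\ln Z[\sigma^U]$. Suppose that $V$ is disjoint from $U$, and that outside $V$ either $\sigma'=\sigma$ throughout or $\sigma'=-\sigma$ throughout. Then

$$|\Delta(U|\sigma)-\Delta(U|\sigma')|\le4A\int_Udt\int_V\frac{dt'}{(t-t')^2}.\tag{11}$$

In the first case, interpolate the two reversals linearly and apply (I) to the mixed second derivative. In the second case, apply the first to $\sigma$ and to the path equal to $-\sigma'$ on a long interval and to $+1$ outside it. As the interval grows, its end stretches project $\Omega_1$ onto $\Omega_{-1}$. By parity, the cost of reversing $U$ in that path then tends to $\Delta(U|\sigma')$.

**Pairing of kinks**

We pair the two closest kinks, remove them, and repeat. Ties have measure zero. The elimination of close pairs goes back to Anderson, Yuval and Hamann [3], and a rigorous multiscale grouping of kinks to Fröhlich and Spencer [10]. Here the pairing serves as an exact change of variables.

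A pair is an interval $D=[x,x+d]$ of size $d$, and we call $[x-d,x+2d]$ its halo. A family $\Gamma$ of pairs results from the procedure exactly when no halo contains an endpoint of a larger pair. Indeed, under this condition the smallest pair consists of the two closest kinks, and one continues by induction. The converse is immediate. We call such families admissible. Every subfamily of an admissible family is admissible.

Building up the path from the largest pair downwards, we write its weight as

$$W(\Gamma)=\prod_{D\in\Gamma}y(x)y(x+d)\,e^{-\Delta(D|\sigma_{>D})},\tag{12}$$

where $\sigma_{>D}$ is the path made by the larger pairs. That path is constant on the halo of $D$. Compare it with the constant path by (11), taking for $V$ the complement of the halo:

$$|\Delta(D|\sigma_{>D})+\ln w(d)|\le8A\ln2\equiv\ln\gamma .\tag{13}$$

Now let $D'$ be smaller than $D$ and compatible with it. Adding $D$ changes the cost of $D'$ by at most $v(D',D)$, defined as the right side of (11) with $U=D'$. We take $V=D$ if $D'$ lies outside $D$, and $V=D^c$ if it lies inside. In all other cases we set $v=0$. Every point of $D'$ is at least $d'$ from the endpoints of $D$. The outer and the inner positions therefore each contribute at most $8Ad'\ln(1+d/d')$ to the integral over $x'$, and

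$$\int v(D',D)\,dx'\le16A\,d'\ln(1+d/d').\tag{14}$$

Let $\rho(F)$ be the probability density that $\Gamma$ contains all the pairs of a family $F$. Choose a scale $s$ and a function $a\ge0$, and put $z(d)=\gamma y^2w(d)e^{a(d)}$. Suppose that

$$16A\gamma^2\int_0^d r\ln(1+d/r)\,z(r)\,dr\le a(d)\qquad(d\le s),\tag{15}$$

a condition of the Kotecký-Preiss type [18]. We claim that for all $F$ with sizes at most $s$,

$$\rho(F)\le\prod_{D\in F}z(d).\tag{16}$$

To prove this, compare $W(\Gamma\cup F)$ with $W(\Gamma)$. By (13), each pair of $F$ brings a factor at most $\gamma y^2w(d)$. The cost of each $D'\in\Gamma$ changes by at most $\sum_{D\in F}v(D',D)$, and by (13) also by at most $2\ln\gamma$. Since $e^u\le1+\gamma^2u$ for $0\le u\le2\ln\gamma$,

$$W(\Gamma\cup F)\le W(\Gamma)\prod_{D\in F}\gamma y^2w(d)\prod_{D'\in\Gamma}\bigl(1+\varphi(D')\bigr),\qquad\varphi(D')=\gamma^2\sum_{D\in F}v(D',D).$$

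Let $\rho_n$ be the part of $\rho$ which comes from families of at most $n$ pairs. For non-empty $F$, we expand the last product and integrate over $\Gamma$:

$$\rho_n(F)\le\prod_{D\in F}\gamma y^2w(d)\ \sum_{k\ge0}\frac1{k!}\int\rho_{n-1}(D_1',\dots,D_k')\prod_i\varphi(D_i')\,dD_i' .$$

If $\rho_{n-1}$ obeys (16), the sum is at most $\exp\int\varphi z\,dD'$. By (14) and (15) this is at most $\prod_Fe^{a(d)}$, so $\rho_n$ obeys (16). The cases $n=0$ and $F=\emptyset$ are trivial, and $n\to\infty$ proves the claim. Note that $\Gamma$ may contain any number of pairs larger than $s$.

Assume now (II), take $a=1$, and set $\delta=y^2s^2w(s)$. Then

$$z(r)\lesssim\delta\,r^{-2}(r/s)^\mu\qquad(r\le s).\tag{17}$$

The left side of (15) is $O(\delta)$, so (16) holds once $\delta$ is smaller than a constant.

We also need a bound in the opposite direction. Fix a pair $D$ with $d\le s$. Call $\Gamma$ *quiet at* $D$ if no halo of a smaller pair contains an endpoint of $D$, and $\sum_{D'\in\Gamma}v(D',D)\le1$. The expected number of offending halos is at most $\int_0^d6rz(r)dr=O(\delta)$. The expected sum is $O(\delta)$ by (14). Hence $\Gamma$ is quiet at $D$ with probability $1-O(\delta)$.

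If $\Gamma$ is quiet at $D$ and no larger pair has an endpoint in the halo of $D$, then $\Gamma\cup\{D\}$ is admissible and

$$W(\Gamma\cup\{D\})\ge(e\gamma)^{-1}y(x)y(x+d)\,w(d)\,W(\Gamma).\tag{18}$$

**Short times**

Take $y=\epsilon/2$ and $s=\lambda\ell_*$. By (II) and (6), $\delta\le B\lambda^\mu/4$, which we make small by the choice of the constant $\lambda$. Define

$$\Phi(t)=\epsilon^2\int_0^{\ell_*}w(r)\min(r,t)\,dr .$$

The probability of an odd number of kinks in $[\tau,\tau+t]$, averaged over $\tau\in[-T,T]$, tends to $(1-C(t))/2$. All probabilities in this subsection are averaged in the same way.

An odd number of kinks requires a *crossing* pair, by which we mean a pair with exactly one endpoint in the interval. The crossing positions for a pair of size $r$ have measure $2\min(r,t)$. The endpoints of pairs larger than $s$ are more than $s$ apart, so their average density is at most $1/s$. Therefore

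$$\tfrac12(1-C(t))\le{\rm Prob}(\text{a crossing pair exists})\le2\int_0^sz(r)\min(r,t)\,dr+\frac ts .\tag{19}$$

For $t\le\ell_*$, monotonicity of $w$ gives $\Phi(t)\ge t/2\ell_*$. The right side of (19) is thus $\lesssim\Phi(t)$.

For the lower bound let $t\le s/100$, and let $D$ be a crossing pair with $d\le s/100$. We exclude three events:

- $\Gamma$ already has a crossing pair. By (17) and (19), the probability is at most $O(\delta)+1/100$.
- $\Gamma$ is not quiet at $D$. The probability is $O(\delta)$.
- A larger pair has an endpoint in the halo of $D$. The probability is at most $6d\int_d^sz\,dr+3d/s\le O(\delta)+3/100$.

The remaining families have probability at least $1/2$, and (18) applies to them. The pair $D$ can be recovered from $\Gamma\cup\{D\}$ as its only crossing pair, so nothing is counted twice. Integration over $D$ gives

$$\tfrac12(1-C(t))\ge\frac{y^2}{e\gamma}\int_0^{s/100}w(r)\min(r,t)\,dr\ \ge\ \frac{(\lambda/100)^2}{4e\gamma}\,\Phi(t).$$

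In the last step we rescaled $r$ and used the monotonicity of $w$. Since $1-C$ increases and $\Phi(t)/t$ decreases, the bound extends to $t\le\ell_*$ with a smaller constant. We have shown that **every medium obeying (I) and (II) satisfies**

$$1-C(t)\asymp\epsilon^2\int_0^{1/\epsilon_*}w(r)\min(r,t)\,dr\qquad(0\le t\le1/\epsilon_*).\tag{20}$$

By (II), $\Phi(t)\lesssim(\epsilon_*t)^\mu$. Thus $C(t)\ge1/2$ up to a fixed fraction of $\ell_*$, and

$$\epsilon_1\lesssim\epsilon_* .\tag{21}$$

**Long times**

Beyond $\ell_*$ the kinks are dense. For the media (7) we can make them dilute again. Lowering $y(t)$ strengthens a ferromagnetic bond of the Trotter lattice, so by Griffiths' inequality it can only increase correlations.

Consider first a single shell $L\le|t|\le2L$ with $L\ge\ell_*$. Put $y(t)=y_L$ on the shell and $y(t)=0$ elsewhere, where

$$y_L^2(4L)^2w(4L)=\delta$$

and $\delta\le1/4B$ is a small constant. Condition (II) ensures $y_L\le\epsilon/2$. All pairs have size at most $s=4L$, so (16) and (17) apply.

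A pair covers the origin exactly when it has one endpoint in each half of the shell. Such a pair is larger than every pair within one half, and the expected number of them is $O(\delta)$. Given a covering pair $D$, the family $\Gamma$ is therefore quiet at $D$ and has no covering pair with probability at least $1/2$. Inserting $D$ by (18), we get

$$\frac{\delta}{32e\gamma}=\frac{y_L^2L^2w(4L)}{2e\gamma}\le{\rm Prob}(\sigma(0)=-1)\le\frac12 .$$

For a single shell, then,

$$0\le\langle\sigma(0)\rangle\le m\equiv1-\delta/(16e\gamma),\qquad m\ge\tfrac12 .\tag{22}$$

To bound $C(t)$, use all shells with $L_k=b^k\ell_*$ and $2L_k<t$, where $k=1,\dots,n$ and $b\ge4$ will be fixed below. Lower the amplitude to $y_{L_k}$ on the $k$th shell and to zero elsewhere, so that $\sigma(t)=1$. Also impose $\sigma(-L_k)=\sigma(L_k)$ by infinite ferromagnetic bonds. Griffiths' inequality bounds $C(t)$ by $\langle\sigma(0)\rangle$ in this new system.

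Each shell now holds an even number of kinks. These define a path $\sigma_k$, equal to $-1$ on a set $U_k\subset[-2L_k,2L_k]$, and $\sigma=\prod_k\sigma_k$. Telescoping gives

$$Z[\sigma]=\prod_kZ[\sigma_k]\prod_{j<k}e^{-\theta_{jk}},\qquad\theta_{jk}=\Delta(U_j|\sigma_{j+1}\cdots\sigma_k)-\Delta(U_j|\sigma_{j+1}\cdots\sigma_{k-1}).$$

The term $\theta_{jk}$ depends only on the shells $j,\dots,k$. Since $\sigma_k$ is constant on $(-L_k,L_k)$, (11) gives $|\theta_{jk}|\le\theta_{k-j}$, where $\theta_r\equiv64Ab^{-r}$.

Writing $\langle\cdot\rangle_{\rm ind}$ for the average over independent shells, we have

$$\langle\sigma(0)\rangle=\Bigl\langle\prod_k\sigma_k(0)\,e^{-\sum\theta_{jk}}\Bigr\rangle_{\rm ind}\Big/\Bigl\langle e^{-\sum\theta_{jk}}\Bigr\rangle_{\rm ind}.$$

The denominator is at least $\exp(-n\sum_r\theta_r)$. In the numerator, expand $\prod[1+(e^{-\theta_{jk}}-1)]$. In each term, a shell outside all the selected ranges $[j,k]$ factors out and contributes at most $m$. Each selected range removes at most $k-j+1$ of these factors. Since $1/m\le2$,

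$$\langle\sigma(0)\rangle\le m^n\exp\Bigl(n\sum_{r\ge1}\bigl[2^{r+1}(e^{\theta_r}-1)+\theta_r\bigr]\Bigr)\le m^{n/2}$$

for a sufficiently large constant $b$. Hence, for some constant $0<\nu\le1/2$,

$$C(t)\lesssim(\epsilon_*t)^{-\nu}.\tag{23}$$

It remains to turn (23) into a bound on the integral of $C$. We use two inequalities for a ferromagnet in zero field. For an Ising spin $\phi_c$, and for a set $S$ containing $i$ but not $j$,

$$\langle\phi_i\phi_j\rangle\le\langle\phi_i\phi_c\rangle\langle\phi_c\phi_j\rangle+\langle\phi_i\phi_j\rangle_{c\ \rm removed},\tag{24}$$

$$\langle\phi_i\phi_j\rangle\le\sum_{k\in S,\ l\notin S}\langle\phi_i\phi_k\rangle_S\,J_{kl}\,\langle\phi_l\phi_j\rangle ,\tag{25}$$

where $\langle\cdot\rangle_S$ refers to $S$ in isolation. The first follows from (8) on fixing $\phi_c=1$. The second is a form of the Simon-Lieb inequality [19]. To see it, note that by (8)

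$$\sum_{k\in S,\ l\notin S}\langle\phi_i\phi_k\rangle_SJ_{kl}\phi_l-\langle\phi_i\,|\,\text{spins outside }S\rangle$$

is an increasing function of the outside spins. It is therefore positively correlated with $\phi_j$, by FKG.

A direct use of (25) would produce a factor $\ln(\Lambda\ell_*)$ from short times near the boundary of $S$. We avoid this by setting $y=0$ on the intervals $[kM-\ell_*,kM+\ell_*]$, $k\in\mathbb Z$, where $M\gg\ell_*$. Each of these intervals becomes a single spin. Let $\tilde C(t,t')$ be the correlation in this system, with the particle present only on $[-T,T]$, with free ends, and the medium present at all times.

For $|t-t'|\le2M$ the proof of (23) still gives $\tilde C(t,t')\lesssim(\epsilon_*|t-t'|)^{-\nu}$. We need only omit those shells around $t$, at most six, which meet a frozen interval.

Let $t\in[kM,(k+1)M]$, $t_-=(k-1)M$ and $t_+=(k+2)M$. Call the part of the particle's time axis between the frozen intervals at $t_\pm$ "in", and the part beyond them "out". Remove these two frozen spins by (24). Then apply (25) with $S$ consisting of the medium and "in", and once more within that system with $S$ the medium alone. By Griffiths' inequality we may restore the removed spins in each particle correlation. For $t'$ in "out" this gives

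$$\tilde C(t,t')\le\sum_\pm\tilde C(t,t_\pm)\tilde C(t_\pm,t')+\int_{\rm in}du\int_{\rm out}du'\,\tilde C(t,u)\,G_0(u-u')\,\tilde C(u',t').\tag{26}$$

Here $G_0(u)\le A/u^2$ by (I), and "in" and "out" are $2\ell_*$ apart. We treat the region $|u-t|\le M/2$ and its complement separately. The total coefficient of $\tilde C(\cdot,t')$ on the right is then seen to be $\lesssim(\epsilon_*M)^{-\nu}\ln(\epsilon_*M)$. We make it at most $1/2$ by taking $M$ a large constant multiple of $\ell_*$.

Put $\chi=\sup_t\int\tilde C(t,t')dt'$, which is finite at finite $T$. Integration of (26) gives $\chi\le4M+\chi/2$, so $\chi\le8M$. Freezing only increases correlations, and $T\to\infty$ yields $2/\epsilon_1\le8M$. Together with (21), this proves that **every medium (7) obeying (I) and (II) satisfies**

$$\epsilon_1\asymp\epsilon_*,\qquad\text{where }\ \epsilon_*=\epsilon\sqrt{w(1/\epsilon_*)} .\tag{27}$$

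**Ohmic dissipation**

Let a medium (7) have bounded resistance $R_0$ and orthogonality exponent $K<1$. Then (I) and (II) hold. Solving (6), we obtain for all $\epsilon\le\Lambda$

$$\epsilon_1\asymp\epsilon\,(\epsilon/\Lambda)^{K/(1-K)} .\tag{28}$$

We can also use the friction as the only input. Suppose that $R_0$ is bounded and that

$$\int_0^\infty|R_h(\omega)-\eta_he^{-\omega/\Lambda}|\,\frac{d\omega}{\omega}<\infty$$

on the barrier ($h=0$) and in the well ($h=1$). Put $\bar\eta_h=2\eta_hq_0^2/\pi$. The two outer members of (10), integrated from $\ell$ to $\ell'$, equal $2\bar\eta_h\ln[(1+\Lambda\ell')/(1+\Lambda\ell)]+O(1)$. Hence, whenever $K$ exists,

$$\bar\eta_1\le K\le\bar\eta_0 .\tag{29}$$

If $\bar\eta_0<1$, the same integration gives (II), whether or not $K$ exists. Then (27) gives

$$\epsilon\,(\epsilon/\Lambda)^{\bar\eta_0/(1-\bar\eta_0)}\ \lesssim\ \epsilon_1\ \lesssim\ \epsilon\,(\epsilon/\Lambda)^{\bar\eta_1/(1-\bar\eta_1)} .\tag{30}$$

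When the low-frequency friction does not depend on position, the two sides agree. This proves (1), up to constant factors, for every $\bar\eta<1$.

**Localization**

Finally, assume only (I) and $w(\ell)\le B(1+\Lambda\ell)^{-2K}$, with $\kappa=K-1\in(0,1]$. Set $\Lambda=1$ and choose $a(d)=\kappa[1+\ln(1+d)]$. Then $z(r)\le e\gamma By^2(1+r)^{-2-\kappa}$.

Since $r\ln(1+d/r)\le r\ln(1+d)+1$, the left side of (15) is at most $16eA\gamma^3By^2[1+\ln(1+d)]/\kappa$. Thus (15) holds for every $s$ if $16eA\gamma^3By^2\le\kappa^2$. We use (19), pass to the infinite medium, and then let $s\to\infty$. For a constant $c=c(A,B)>0$ we obtain

$$1-C(t)\lesssim\frac{(\epsilon/\Lambda)^2}{K-1}\quad\text{for all }t,\qquad\text{if }\ \epsilon\le c\,(K-1)\Lambda .\tag{31}$$

For small $c$ the particle is localized and $\epsilon_1=0$. For the media (7), the transition is therefore confined to $1\le K\le1+O(\epsilon/\Lambda)$.

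## 3. Discussion and Conclusion

Equation (27) proves the self-consistency ansatz of [2][6] up to constants, with the overlap function $w$ in place of its Gaussian approximation. Equations (28) and (29) supply, for the media (7), the correspondence between friction and orthogonality which was asked for in [6]. They also show that, for a given friction on the barrier, the oscillator bath has the largest possible exponent.

The conclusion does not depend on our choice of the susceptibility to define $\epsilon_1$. The function $C$ is the Laplace transform of the excitation spectrum of $\sigma_z$. For $x<1$, the spectral weight above $\epsilon_*/x$ is $\lesssim x^\mu$ by (20), and the weight below $x\epsilon_*$ is $\lesssim x$ by (27). The tunneling line is thus concentrated at frequencies of order $\epsilon_*$.

Moreover $-C'(0)=\epsilon\langle\sigma_x\rangle$, so (20) determines the ground-state coherence:

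$$\langle\sigma_x\rangle\asymp\epsilon\int_0^{1/\epsilon_*}w(\ell)\,d\ell .$$

For small $\epsilon$ this is of order $\epsilon_*/\epsilon$ when $K<1/2$, of order $(\epsilon/\Lambda)\ln(\Lambda/\epsilon)$ when $K=1/2$, and of order $\epsilon/\Lambda$ when $1/2<K<1$. These three regimes are familiar for oscillator baths [20]. Here they follow from (I) and the value of $K$.

Friction and the orthogonality exponent are known to differ in an electron gas [21], and strongly coupled spin baths are known to differ from oscillator baths [22]. The following example shows that no all-order formula in terms of $R_0$ alone is possible. Take $n$ two-level units at each frequency $\omega_k=2^{-k}\Lambda$, $k\ge0$:

$$H_Q=-\sum_{k}\sum_{j=1}^n\frac{\omega_k}2\tau^x_{kj},\qquad X=\sqrt{\frac2n}\,\sum_k\sum_{j=1}^n\frac{\omega_k}2\tau^z_{kj}.$$

The resistance $R_0$ is independent of $n$ at every frequency and temperature. It is Ohmic after averaging over an octave, with $\bar\eta_0=1/\ln2$. Since $G_0(t)=\frac12\sum_k\omega_k^2e^{-\omega_k|t|}=O(t^{-2})$, condition (I) follows from (9). Diagonalizing each unit gives

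$$w(\ell)=\prod_k\left[\frac{1+(2/n)e^{-\ell\omega_k\sqrt{1+2/n}}}{1+2/n}\right]^n,\qquad K=\frac n2\log_2\Bigl(1+\frac2n\Bigr).$$

For $n=1$ we have $K=\log_2\sqrt3<1$, and by (28) the particle tunnels however small $\epsilon$ is, although $\bar\eta_0>1$. For $n=4$ we have $K=\log_2(9/4)>1$, and by (31) it is localized for small $\epsilon$. Two media with the same linear response about $q=0$ thus lie on opposite sides of the transition.

Our results concern the two-level system at zero temperature. They do not give the numerical prefactor of $\epsilon_1$, the shape of the line, or the behavior at $K=1$. The bounds (20), (21) and (31) make no use of the form (7), whereas the lower bound on $\epsilon_1$ and the inequalities (29) do. We have not verified (I) for conduction electrons, so Kondo's hopping problem is covered by (20), (21) and (31) only on that condition.

## References

[1] A. O. Caldeira and A. J. Leggett, Ann. Phys. 149 (1983) 374.

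[2] A. J. Leggett, S. Chakravarty, A. T. Dorsey, M. P. A. Fisher, A. Garg and W. Zwerger, Rev. Mod. Phys. 59 (1987) 1.

[3] P. W. Anderson, G. Yuval and D. R. Hamann, Phys. Rev. B 1 (1970) 4464; S. Chakravarty, Phys. Rev. Lett. 49 (1982) 681; A. J. Bray and M. A. Moore, ibid. 1545.

[4] R. Silbey and R. A. Harris, J. Chem. Phys. 80 (1984) 2615.

[5] T. A. Costi and G. Zaránd, Phys. Rev. B 59 (1999) 12398.

[6] K. Fujikawa, hep-th/9802025. For finite temperature, K. Fujikawa and H. Terashima, hep-th/9809048.

[7] H. B. Callen and T. A. Welton, Phys. Rev. 83 (1951) 34.

[8] P. W. Anderson, Phys. Rev. Lett. 18 (1967) 1049.

[9] J. Kondo, Physica B+C 125 (1984) 279.

[10] J. Fröhlich and T. Spencer, Commun. Math. Phys. 84 (1982) 87; M. Aizenman, J. T. Chayes, L. Chayes and C. M. Newman, J. Stat. Phys. 50 (1988) 1; J. Z. Imbrie and C. M. Newman, Commun. Math. Phys. 118 (1988) 303.

[11] H. Spohn and R. Dümcke, J. Stat. Phys. 41 (1985) 389; H. Spohn, Commun. Math. Phys. 123 (1989) 277.

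[12] V. Betz, B. Hinrichs, M. N. Kraft and S. Polzer, arXiv:2501.19362.

[13] D. Bhattacharya, arXiv:2610.36131.

[14] B. Simon and R. B. Griffiths, Commun. Math. Phys. 33 (1973) 145.

[15] D. G. Kelly and S. Sherman, J. Math. Phys. 9 (1968) 466; C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. 22 (1971) 89.

[16] J. Ding, J. Song and R. Sun, arXiv:2107.09243, Corollary 1.3 and Remark 1.5.

[17] J. L. Lebowitz, Commun. Math. Phys. 35 (1974) 87; R. S. Ellis and J. L. Monroe, ibid. 41 (1975) 33.

[18] R. Kotecký and D. Preiss, Commun. Math. Phys. 103 (1986) 491.

[19] B. Simon, Commun. Math. Phys. 77 (1980) 111; E. H. Lieb, ibid. 127; H. Duminil-Copin and V. Tassion, ibid. 343 (2016) 725.

[20] U. Weiss, *Quantum Dissipative Systems*, 4th ed. (World Scientific, 2012).

[21] F. Sols and F. Guinea, Phys. Rev. B 36 (1987) 7775; K. Schönhammer, Phys. Rev. B 43 (1991) 11323.

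[22] N. V. Prokof'ev and P. C. E. Stamp, Rep. Prog. Phys. 63 (2000) 669.
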